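# Weakly Resonant, Steady Mode Interaction: Stability of Periodic and Quasi-Periodic Patterns, and Drifting Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two steady modes with wavenumber ratio close to $m:n$ can lock into a periodic pattern or form a quasi-periodic one. We study this competition in the coupled Ginzburg–Landau equations of Higuera, Riecke and Silber when the resonant coupling is small, as it is near onset for every weak resonance. We obtain a closed-form criterion for the side-band stability of the periodic mixed modes. We then construct steady quasi-periodic solutions and prove that one explicit number $\eta$ governs their stability. If $0<\eta<1$, they are stable however small their wavenumber mismatch. If $\eta<0$ or $\eta>1$, the resonance is surrounded by a gap of unstable solutions, whose width scales as the square root of the coupling. For $\eta<0$ both periodic mixed modes are unstable as well. For $\eta>1$ there are localized walls that drift through the stable periodic pattern.

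## 1. Introduction

Systems with two unstable length scales, such as Faraday waves forced at two frequencies [2], form both periodic and quasi-periodic patterns. The simplest version of this competition occurs when one length scale is imposed by an external forcing [3, 4]. Close to resonance, the quasi-periodic state then consists of locked domains separated by walls in the phase, like the discommensurations of equilibrium physics [5]. When both modes are active there are two phases, and their dynamics is in general not variational.

Dangelmayr [6] analyzed the exactly resonant $m:n$ interaction. Higuera, Riecke and Silber [1] added detuning and slow spatial modulation for the weak resonances, $m+n\ge5$. They found the side-band instabilities of the pure modes analytically. Those of the mixed modes they computed numerically, with an asymptotic formula near one point of the stability boundary. Their simulations led them to expect that stable periodic and quasi-periodic states typically coexist. They left open the analysis of the quasi-periodic solutions, and suggested a reduction to two phase equations.

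Dawes, Postlethwaite and Proctor [7] treated the periodic solutions near the strong $1:2$ resonance, including a formal reduction to phase equations near a secondary bifurcation. Dawes and Proctor [8] found modulational instabilities caused by unequal diffusion coefficients, which they report to be generic only for $1:2$ and $1:3$. (The phase instabilities found below are much slower, being driven by the small resonant terms.) The existence of spatially quasi-periodic steady states was studied by Iooss and Los [9], and side-band instabilities of planar quasipatterns by Echebarria and Riecke [10]. Non-variational effects are known to set walls in motion [11, 12], and coupled non-variational Swift–Hohenberg equations have recently been explored by weakly nonlinear analysis and simulation [13]. To our knowledge, the stability of the near-resonant quasi-periodic solutions of [1] has not been determined.

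In this paper we take the resonant coefficients to be of size $\varepsilon^2\ll1$ and denote the wavenumber mismatch of a solution by $\Omega$. Inside the two-mode Eckhaus region we prove that quasi-periodic solutions are stable for $|\Omega|\ge M\varepsilon$, with $M$ independent of $\varepsilon$. Closer to resonance the outcome depends on the number $\eta$ defined in (3.5).

| | Periodic mixed modes | Quasi-periodic solutions |
|---|---|---|
| $0<\eta<1$ | one is stable | stable for every $\Omega\neq0$ |
| $\eta>1$ | one is stable and supports drifting walls | unstable in a gap of width $\asymp\varepsilon$ |
| $\eta<0$ | both are unstable | unstable in a gap of width $\asymp\varepsilon$ |

The estimates are uniform as $\Omega\to0$, where the distance between the walls diverges. Like those of [1], the results concern the amplitude equations, and stability means spectral stability.

Section 2 sets up the equations and Section 3 constructs the steady solutions. Section 4 determines their stability, and Section 5 treats the drifting walls. Section 6 concludes. Two reductions and a shooting argument are given in the appendices.

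## 2. The Amplitude Equations

For coprime $m<n$ we consider

$$
\begin{aligned}
A_{1T}&=\mu A_1+\delta_1A_{1XX}-i\gamma A_{1X}-(|A_1|^2+\rho|A_2|^2)A_1+\varepsilon^2\nu_1\bar A_1^{\,n-1}A_2^m,\\
A_{2T}&=\mu' A_2+\delta_2A_{2XX}-(|A_2|^2+\rho'|A_1|^2)A_2+\varepsilon^2\nu_2\bar A_2^{\,m-1}A_1^n .
\end{aligned}\tag{2.1}
$$

We assume $\delta_j>0$ and $0<\rho\rho'<1$, as in all the side-band computations of [1]. The real coefficients $\nu_j$ may have either sign. For a weak resonance, $\varepsilon^2$ scales as the physical amplitude to the power $m+n-4$. Small $\varepsilon$ is therefore the regime near onset.

Write $A_j=R_je^{i\phi_j}$ with $R_j=e^{u_j}$, and set

$$
k=\phi_X,\quad \kappa=\Big(k_1-\frac{\gamma}{2\delta_1},\,k_2\Big),\quad \ell=(n,-m),\quad h=(m,n),\quad \theta=\ell\cdot\phi .
$$

Note that $\ell\cdot h=0$. With $\mu_1=\mu+\gamma^2/4\delta_1$, $\mu_2=\mu'$ and $(\rho_1,\rho_2)=(\rho,\rho')$, the equations become

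$$
\begin{aligned}
u_{jT}&=\delta_j(u_{jXX}+u_{jX}^2-\kappa_j^2)+\mu_j-R_j^2-\rho_jR_{3-j}^2+\varepsilon^2a_j\cos\theta,\\
\phi_T&=\Lambda\phi_{XX}+Gu_X-\varepsilon^2b\sin\theta .
\end{aligned}\tag{2.2}
$$

Here $\Lambda=\operatorname{diag}(\delta_j)$, $G=\operatorname{diag}(2\delta_j\kappa_j)$, and

$$
a=(\nu_1R_1^{n-2}R_2^m,\ \nu_2R_1^nR_2^{m-2}),\qquad b=(a_1,-a_2).
$$

We call $k$ *resonant* if $\ell\cdot k=0$. A steady solution is *stable* if the spectrum of its linearization on $L^2(\mathbb R)$ lies in $\{\operatorname{Re}\lambda<0\}\cup\{0\}$. It is *unstable* if the spectrum meets $\{\operatorname{Re}\lambda>0\}$.

The constants $C$, and those implied by $O(\cdot)$, are independent of $\varepsilon$ and of the mismatch. They are locally uniform in the coefficients of (2.1), as long as the stated hypotheses hold.

## 3. Steady Solutions

### 3.1. Plane waves and mixed modes

For $\varepsilon=0$ there are solutions with constant $k$ and $u=U(k)$, given by

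$$
R_j^2+\rho_jR_{3-j}^2=\mu_j-\delta_j\kappa_j^2 .\tag{3.1}
$$

Let $\mathcal P$ be the set of $k$ for which both $R_j^2$ are positive. If $k\in\mathcal P$ is resonant, the implicit function theorem continues this solution to small $\varepsilon$ with $\cos\theta=\pm1$. These are the periodic mixed modes $S_\pm$.

In either case, perturbations $(\delta u,\,i\,\delta\phi)\propto e^{\lambda T+iQX}$ have growth rates equal to the eigenvalues of $-\mathsf M(Q)$, where

$$
\mathsf M(Q)=\begin{pmatrix}K+Q^2\Lambda&QG\\ QG&B+Q^2\Lambda\end{pmatrix},\tag{3.2}
$$

$$
K=2\begin{pmatrix}R_1^2&\rho R_2^2\\ \rho'R_1^2&R_2^2\end{pmatrix}-\varepsilon^2\cos\theta\,\frac{\partial a}{\partial u},\qquad B=\varepsilon^2\cos\theta\;b\,\ell^{\mathsf T}.
$$

Define

$$
D(z)=\Lambda-G(K+z\Lambda)^{-1}G,\qquad D=D(0),
$$

$$
\tau=\operatorname{tr}D,\qquad \Delta=\det D,\qquad g=\frac{d}{dz}\det D(z)\Big|_{z=0}.\tag{3.3}
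$$

For $\varepsilon=0$, $D$ is the phase diffusion matrix: the two small growth rates are $-d_iQ^2+O(Q^4)$, where $d_1,d_2$ are its eigenvalues.

**Lemma 3.1.** *Let $\varepsilon=0$ and $k\in\mathcal P$. Then $K$, $D(z)$ and $\mathsf M(Q)$ are self-adjoint for the weight $S=\operatorname{diag}(|\rho'|R_1^2,|\rho|R_2^2)$, applied in each block. Moreover:*

1. *If $D\ge0$, then $\tau>0$ and $\mathsf M(Q)>0$ for $Q\ne0$. If in addition $\Delta=0$, then $g>0$.*
2. *$D>0$ holds exactly when $K-G\Lambda^{-1}G>0$, that is, on*

$$
\mathcal E=\{k\in\mathcal P:\ x_1<1,\ (1-x_1)(1-x_2)>\rho\rho'\},\qquad x_j=2\delta_j\kappa_j^2/R_j^2 .\tag{3.4}
$$

*Proof.* The matrix $SK$ is symmetric and positive definite, and $\Lambda,G$ are diagonal. This gives self-adjointness. The derivative

$$
D'(z)=G(K+z\Lambda)^{-1}\Lambda(K+z\Lambda)^{-1}G
$$

is nonnegative with kernel $\ker G$. No nonzero null vector of $D$ lies in $\ker G$. Hence $D\ge0$ implies $D(z)>0$ for $z>0$. It follows that $\mathsf M(Q)>0$, since its Schur complement is $Q^2D(Q^2)$.

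The off-diagonal entries of $D$ vanish only if some $\kappa_j=0$, and then $D_{jj}=\delta_j$. So $D\neq0$, and $\tau>0$. If $\Delta=0$, the adjugate $\operatorname{adj}D$ is $\tau$ times the orthogonal projection on $\ker D$. Thus $g=\operatorname{tr}(\operatorname{adj}D\,D'(0))>0$.

Finally, $D$ and $K-G\Lambda^{-1}G$ are the two Schur complements of $\left(\begin{smallmatrix}K&G\\G&\Lambda\end{smallmatrix}\right)$. ∎

The set $\mathcal E$ is the two-mode Eckhaus region, of a type familiar from square patterns [14]. For $k\in\mathcal E$ with $\ell\cdot D^{-1}b\ne0$ we define, using the values of $D$ and $b$ at $\varepsilon=0$,

$$
\eta=\frac{\ell\cdot b}{\tau\;\ell\cdot D^{-1}b},\qquad \omega=\varepsilon\,|\ell\cdot D^{-1}b|^{1/2},\qquad \xi=\frac{D^{-1}b}{\ell\cdot D^{-1}b}.\tag{3.5}
$$

Since $\ell\cdot\xi=1$ and $\ell\cdot h=0$, the diagonal entries of $D$ in the basis $(\xi,h)$ are $\ell\cdot D\xi=\eta\tau$ and $(1-\eta)\tau$. In this basis, $N=D^{-1}$ therefore satisfies

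$$
N_{11}=\frac{(1-\eta)\tau}{\Delta},\qquad N_{22}=\frac{\eta\tau}{\Delta},\qquad N_{12}N_{21}=N_{11}N_{22}-\frac1\Delta .\tag{3.6}
$$

### 3.2. Quasi-periodic solutions

Fix a compact set $\mathcal K\subset\mathcal E$. For $\bar k\in\mathcal K$ with mismatch $\Omega=\ell\cdot\bar k\ne0$, we seek steady solutions for which $u$ and $\phi-\bar kX$ have period $L=2\pi/|\Omega|$. Following [1], we call them *quasi-periodic*, because their mean wavenumbers $\bar k$ are not in the ratio $m:n$. Brackets $\langle\cdot\rangle$ denote the mean over a period.

The next lemma is proved in Appendix A.

**Lemma 3.2.** *For small $\varepsilon$, the steady equations have an invariant manifold $u=U(k)+O(\varepsilon^2)$, $u'=O(\varepsilon^2)$. It is parametrized by $\theta\in\mathbb R/2\pi\mathbb Z$ and by $k$ in a neighborhood of $\bar k$ of fixed size. The flow on it is*

$$
\theta'=p:=\ell\cdot k,\qquad k'=F(\theta,k)=\varepsilon^2\sin\theta\,H(\theta,k).\tag{3.7}
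$$

*Here $H$ is even in $\theta$, bounded in $C^2$, and equal to $D^{-1}b+O(|p|+\varepsilon^2)$.*

**Proposition 3.3.** *For $M$ large and then $\varepsilon$ small, there is a quasi-periodic solution with mean wavenumbers $\bar k$ and with $k-\bar k=O(\varepsilon)$ in each of the following cases.*

- **I.** *$\bar k\in\mathcal K$ and $|\Omega|\ge M\varepsilon$.*
- **II.** *$\bar k\in\mathcal K$ and $0<|\Omega|<M\varepsilon$, provided $\ell\cdot D^{-1}b\ne0$ at the resonant points of $\mathcal K$.*

*Proof.* Changing the signs of $\ell$, $b$ and $\theta$ if necessary, we take $\Omega>0$. An orbit of (3.7) with $\theta(0)=0$ has $\theta$ odd and $k$ even in $X$. If it reaches $\theta=\pi$, it is therefore periodic modulo $2\pi$.

*Case I.* Start from $k(0)=k_0$ with $|k_0-\bar k|\le\varepsilon$. While $|k-\bar k|\le2\varepsilon$ we have $p\ge\Omega/2$ and $|dk/d\theta|\le C\varepsilon/M$. For large $M$ the orbit thus reaches $\theta=\pi$ with $|k-k_0|\le\varepsilon$. Brouwer's theorem, applied to $k_0\mapsto k_0+\bar k-\langle k\rangle$, gives an orbit with $\langle k\rangle=\bar k$.

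*Case II.* For small $\varepsilon$, $\bar k$ is close to a resonant point of $\mathcal K$. Hence $\ell\cdot D^{-1}b$ is bounded away from zero. We may take it positive, because adding $\pi/n$ to $\phi_1$ reverses the signs of both $\nu_j$ and leaves $\eta$ unchanged.

Evaluate (3.5) at $\bar k$ and write $k=\bar k+(p-\Omega)\xi+qh$. As long as $p,q=O(\varepsilon)$, system (3.7) reads

$$
p'=\omega^2\sin\theta\,(1+O(\varepsilon)),\qquad q'=rp',\qquad r=O(\varepsilon).\tag{3.8}
$$

Start at $\theta=0$ with $0<p_0\le\Omega$ and $|q_0|\le\varepsilon$. On $0\le\theta\le\pi$, $p$ increases, and

$$
p^2=p_0^2+4\omega^2\sin^2(\theta/2)\,(1+O(\varepsilon)),\qquad |q-q_0|\le C\varepsilon p .\tag{3.9}
$$

So $p$ and $q$ remain $O(\varepsilon)$, and the orbit is periodic.

The mean $\langle p\rangle=\pi/\int_0^\pi d\theta/p$ is at least $p_0$. It tends to zero with $p_0$, uniformly in $q_0$. Also $\langle q\rangle=q_0+O(\varepsilon^2)$. The Poincaré–Miranda theorem now gives $(p_0,q_0)$ with $\langle p\rangle=\Omega$ and $\langle q\rangle=0$. ∎

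As $\Omega/\omega\to0$, these solutions become long, almost locked domains. The domains are separated by walls of width $1/\omega$, across which $\theta$ advances by $2\pi$.

## 4. Side-Band Instabilities

### 4.1. Mixed modes $S_\pm$

In this subsection, $K$, $B$ and the quantities (3.3) are evaluated at the exact mixed mode. Put

$$
e=\operatorname{tr}B=\pm\varepsilon^2\,\ell\cdot b,\qquad f=\operatorname{tr}(\operatorname{adj}D\;B)=\pm\varepsilon^2\,\ell\cdot(\operatorname{adj}D)\,b .
$$

The number $-e$ is the parity-breaking eigenvalue of [6, 1].

**Theorem 4.1.** *Let $k$ range over a compact set of resonant points of $\mathcal P$, and let $\varepsilon$ be small. The mixed mode is stable if*

$$
\tau>0,\qquad e\ge0,\qquad f\ge0,\qquad \Delta\ge-2\sqrt{|fg|}+C\varepsilon^2 .\tag{4.1}
$$

*It is unstable if one of the first three conditions fails, or if $\Delta<-2\sqrt{|fg|}-C\varepsilon^2$. In particular, on compact subsets of $\mathcal E$ it is stable if and only if $e\ge0$ and $f\ge0$.*

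*Proof.* Consider the set on which $D\ge0$ at $\varepsilon=0$. Outside any fixed neighborhood of this set, $D$ has a negative eigenvalue bounded away from zero. There the mode is unstable for small $\varepsilon$, and (4.1) fails.

We may therefore work in a small neighborhood of that set. By Lemma 3.1, $\tau$ is bounded below there, and only small values $z=Q^2\le z_0$ can be unstable.

For such $z$, the characteristic polynomial is even in $Q$ and splits smoothly into two quadratic factors. One has its roots near the eigenvalues of $-K$. Write the other as $\lambda^2+t(z)\lambda+d(z)$. At $z=0$ its roots are exactly $0$ and $-e$, and at $\varepsilon=0$ we have $t'(0)=\tau$. Hence

$$
t(z)=e+z\,(\tau+O(z+\varepsilon^2)).
$$

Because $\det B=0$,

$$
\det\mathsf M=\det(K+z\Lambda)\det(B+zD(z))=z\det(K+z\Lambda)\,\Phi(z),
$$

where

$$
\begin{aligned}
\Phi(z)&=\operatorname{tr}(\operatorname{adj}D(z)\,B)+z\det D(z)\\
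&=f+(\Delta+O(\varepsilon^2))z+(g+O(\varepsilon^2+z))z^2 .
\end{aligned}
$$

For $z>0$, $d(z)$ has the sign of $\Phi(z)$. The mode is thus unstable if $e<0$ or if $\Phi$ takes a negative value. It is stable if $e\ge0$ and $\Phi>0$ on $(0,z_0]$.

Where $\Delta$ is bounded below by a positive constant, $\Phi$ is increasing, since $\det D(z)$ is nondecreasing at $\varepsilon=0$. The condition on $\Phi$ is then $f\ge0$.

Where $\Delta$ is small, Lemma 3.1 gives $g>0$, so $\Phi$ is strictly convex. If $\Phi'(0)\ge0$, the condition is again $f\ge0$. Otherwise

$$
\min\Phi=f-\frac{\Phi'(0)^2}{4g}\big(1+O(|\Phi'(0)|+\varepsilon^2)\big).
$$

Since $f=O(\varepsilon^2)$, for $f\ge 0$ this changes sign at $\Delta=-2\sqrt{fg}+O(\varepsilon^2)$. ∎

When $e,f>0$, locking therefore carries the periodic state beyond the Eckhaus boundary $\Delta=0$. Stability is then lost to a steady mode with $Q\sim(f/g)^{1/4}$. This extends to the whole boundary the fourth-root dependence on the coupling that [1] found near one point.

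Inside $\mathcal E$ we have $e/f=\eta\tau/\Delta+O(\varepsilon^2)$, and to leading order both $e$ and $f$ change sign between $S_+$ and $S_-$. Hence exactly one mixed mode is stable if $\eta>0$, and neither is stable if $\eta<0$.

### 4.2. Quasi-periodic solutions

Let $\mathbf K(\zeta)$ and $\mathbf E(\zeta)$ be the complete elliptic integrals of modulus $\zeta$. Their product increases from $\pi^2/4$ to $\infty$, since

$$
(\mathbf{EK})'=\frac{\mathbf E^2-(1-\zeta^2)\mathbf K^2}{\zeta(1-\zeta^2)}>0 .
$$

For $\eta(\eta-1)>0$ we can therefore define $\zeta_d$ and $\Omega_d$ by

$$
\frac4{\pi^2}\mathbf E(\zeta_d)\mathbf K(\zeta_d)=1+\frac{\Delta}{\eta(\eta-1)\tau^2},\qquad \Omega_d=\frac{\pi\omega}{\zeta_d\,\mathbf K(\zeta_d)} .\tag{4.2}
$$

All coefficients are now evaluated at $\bar k$, with $D$ and $b$ taken at $\varepsilon=0$. Note that $\Omega_d$ is proportional to $\varepsilon$.

**Theorem 4.2.** *Let $\mathcal K\subset\mathcal E$ be compact. For $M$ large and then $\varepsilon$ small, the solutions of Proposition 3.3 have the following properties.*

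*(a) Those with $|\Omega|\ge M\varepsilon$ are stable.*

*(b) If $0<\eta<1$ at the resonant points of $\mathcal K$, they are stable for every $\Omega\ne0$.*

*(c) If $\eta(\eta-1)>0$ at the resonant points of $\mathcal K$, those with $0<|\Omega|\le(1-C\varepsilon)\Omega_d$ are unstable. They have a real positive eigenvalue with an $L$-periodic eigenfunction.*

The difficulty in (b) and (c) is that widely spaced walls interact only exponentially weakly. An additive error of order $\varepsilon$ would swamp this interaction. We therefore factor out the two symmetry modes exactly, as in Jacobi's substitution, so that all errors become relative errors.

Write $\delta A_j=A_j(v_j+i\psi_j)$. The linearized equations for $(v,\psi)$ have $L$-periodic coefficients. So $\lambda$ belongs to the spectrum exactly when there is a nonzero Bloch solution, that is, a Floquet solution with multiplier of modulus one. The amplitudes $v$ are eliminated in Appendix A, with the following result.

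**Lemma 4.3.** *There is $\lambda_0>0$, independent of $\varepsilon$ and $L$, such that for $|\lambda|\le\lambda_0$ the Bloch solutions correspond one-to-one to those of*

$$
\psi''-F_\theta\,\ell\cdot\psi-F_k\psi'=\lambda(\mathcal A\psi+\mathcal B\psi').\tag{4.3}
$$

*The matrices $\mathcal A,\mathcal B$ are $L$-periodic, analytic in $\lambda$, and real for real $\lambda$. They lie within $O(\varepsilon)$ of bounded analytic matrices $\mathcal A_0(\lambda),\mathcal B_0(\lambda)$ that do not depend on $X$ or $\varepsilon$, and $\mathcal A_0(0)=D^{-1}$.*

We keep the sign conventions from the proof of Proposition 3.3, so $p>0$. Let $\Xi=k'\ell^{\mathsf T}/p$. Then $\Xi=O(\varepsilon)$. This is immediate in case I and follows from (3.9) in case II.

Let $Z$ and $W$ be invertible matrix solutions of

$$
Z'=\Xi Z,\qquad W'=W(\Xi-F_k).\tag{4.4}
$$

The coefficients are odd and $L$-periodic, so $Z$ and $W$ are even and $L$-periodic.

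The columns of $Z$ are constant linear combinations of $h$ and $k(X)$. These are the modes of phase shift and translation, and they are annihilated by the left side of (4.3). With $\psi=Z\chi$, that left side becomes $Z\chi''+2Z'\chi'-F_kZ\chi'$. Multiplying by $W$ gives

$$
(WZ\chi')'=\lambda\,W\big[(\mathcal A+\mathcal B\,\Xi)Z\chi+\mathcal BZ\chi'\big].\tag{4.5}
$$

**Lemma 4.4.** *One can choose $Z=(I+E_1)\Pi$ and $W=\Pi(I+E_2)$, where:*

- *in case I, $\Pi=I$ and $|E_i|\le C/M^2$, with $C$ independent of $M$;*
- *in case II, using the basis $(\xi,h)$, $\Pi=\operatorname{diag}(p,1)$ and $E_i=O(\varepsilon)$.*

*Proof.* In case I take $Z(0)=W(0)=I$. Since $\int_0^L(|\Xi|+|F_k|)\,dX\le C\varepsilon^2/\Omega^2$, Gronwall's inequality gives the claim.

In case II take

$$
Z=\begin{pmatrix}p&0\\q-q_0&1\end{pmatrix}.
$$

This has the required form by (3.9).

For $W$ it suffices to consider $0\le\theta\le\pi$. There $p$ increases from $p_0$ to $p_1=O(\varepsilon)$, and by (3.7) and (3.8),

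$$
\Xi=\frac{p'}p\begin{pmatrix}1&0\\r&0\end{pmatrix},\qquad F_k=O(p').
$$

A row $w=(w_1,w_2)$ of $W$ therefore satisfies

$$
\frac{d}{dp}\Big(\frac{w_1}p\Big)=\frac{rw_2}{p^2}+O\Big(\frac{|w|}p\Big),\qquad \frac{dw_2}{dp}=O(|w|).
$$

For the first row impose $w(p_0)=(p_0,0)$, and let $w_*=\sup|w|/p$. Integration gives $|w_2|\le Cw_*p^2$ and then $|w_1/p-1|\le Cw_*p$. Hence $w_*\le2$ and $w=p\,[(1,0)+O(\varepsilon)]$.

For the second row impose $w(p_1)=(0,1)$, at the opposite end, and let $w_*=\sup|w|$. Then

$$
|w_2-1|\le C\varepsilon w_*,\qquad |w_1|\le Cw_*\big(\varepsilon+p\log(p_1/p)\big)\le C\varepsilon w_* .
$$

Hence $w=(0,1)+O(\varepsilon)$. None of these bounds depends on $p_0$. ∎

*Proof of Theorem 4.2(a), (b).* We first choose a constant symmetric matrix $\Sigma>0$ that commutes with $\Pi$ and for which $\Sigma D^{-1}$ has positive definite symmetric part. In case I take $\Sigma=S$.

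In case II with $0<\eta<1$, (3.6) shows that $N_{11}$, $N_{22}$ and $\det N$ are positive. This is the classical condition for diagonal stability [15]. Take $\Sigma=\operatorname{diag}(1,\sigma)$, where we need

$$
4\sigma N_{11}N_{22}>(N_{12}+\sigma N_{21})^2 .
$$

If $N_{12}N_{21}\ne0$, then $\sigma=|N_{12}/N_{21}|$ works. Otherwise a large or a small $\sigma$ works. By compactness, the choice can be made with uniform bounds.

Let $\chi\neq0$ be a Bloch solution of (4.5) with $0<|\lambda|\le\lambda_0$, and set

$$
I_1=\int_0^L(\Pi\chi')^*\Sigma\,\Pi\chi'\,dX\ge0,\qquad I_0=\int_0^L(\Pi\chi)^*\Sigma D^{-1}\Pi\chi\,dX .
$$

Then $|I_0|$ is comparable to $\|\Pi\chi\|^2$, and $|\arg I_0|\le\pi/2-\vartheta$ for a fixed $\vartheta>0$.

Multiply (4.5) by $\chi^*\Sigma$ and integrate by parts. The boundary terms cancel. The last term of (4.5) is controlled by

$$
|\lambda|\,\|\Pi\chi\|\,\|\Pi\chi'\|\le C|\lambda|^{1/2}(I_1+|\lambda I_0|).
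$$

Lemmas 4.3 and 4.4 then give

$$
|I_1+\lambda I_0|\le C\big(\|E_1\|_\infty+\|E_2\|_\infty+\varepsilon+\lambda_0^{1/2}\big)(I_1+|\lambda I_0|).\tag{4.6}
$$

If $\operatorname{Re}\lambda\ge0$, then $|\arg(\lambda I_0)|\le\pi-\vartheta$, so the left side is at least $\sin(\vartheta/2)(I_1+|\lambda I_0|)$. This contradicts (4.6) when $M$ is large and $\lambda_0,\varepsilon$ are small.

It remains to exclude $\operatorname{Re}\lambda\ge0$ with $|\lambda|\ge\lambda_0$. Let $\mathcal L_0$ be the linearization at the plane wave $\bar k$ for $\varepsilon=0$. By Lemma 3.1 it is self-adjoint and nonpositive. Its resolvent is therefore bounded from $L^2$ to $H^1$, uniformly for these $\lambda$. The actual linearization differs from $\mathcal L_0$ by a first-order operator with $O(\varepsilon)$ coefficients. A Neumann series completes the proof. ∎

*Proof of Theorem 4.2(c).* We use a parity argument for the periodic Evans function, of the kind used in [16]. Let $\mathcal M(\lambda)$ be the monodromy matrix of (4.3), and let $\mathcal D(\lambda)=\det(\mathcal M(\lambda)-I)$.

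For a small fixed $\lambda_0$, the constant-coefficient equation $\psi''=\lambda_0(\mathcal A_0\psi+\mathcal B_0\psi')$ has exponents $\sigma_j\approx\pm(\lambda_0/d_i)^{1/2}$. Two lie in each half-plane, so $\prod_j(e^{L\sigma_j}-1)>0$.

Along the linear homotopy from this equation to (4.3), the coefficients change by $O(\varepsilon)$. No nonzero bounded solution appears, whatever the value of $L$. Hence $\mathcal D(\lambda_0)>0$.

For $\lambda\to0$ use the variables $(\chi,WZ\chi')$, which are related to $(\psi,\psi')$ by a periodic transformation. By (4.5),

$$
\mathcal M-I=\begin{pmatrix}O(\lambda)&L\langle(WZ)^{-1}\rangle+O(\lambda)\\ \lambda L\langle\mathcal N\rangle+O(\lambda^2)&O(\lambda)\end{pmatrix},
$$

where

$$
\mathcal N=W(\mathcal A+\mathcal B\Xi)Z\big|_{\lambda=0}=\Pi\,(N+O(\varepsilon))\,\Pi .
$$

In this expansion in $\lambda$ the solution is held fixed, and no uniformity is needed. It yields

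$$
\mathcal D(\lambda)=\lambda^2L^4\det\langle(WZ)^{-1}\rangle\,\det\langle\mathcal N\rangle+O(\lambda^3).
$$

The matrix $WZ=\Pi(I+O(\varepsilon))\Pi$ has positive definite symmetric part. So do its inverse and the mean of its inverse. The first determinant is therefore positive.

For the second, put $\varrho=\langle p^2\rangle/\langle p\rangle^2\ge1$. By (3.6),

$$
\frac{\Delta^2}{\Omega^2}\det\langle\mathcal N\rangle=\Delta-\eta(\eta-1)\tau^2(\varrho-1)+O(\varepsilon\varrho).\tag{4.7}
$$

Now $\Omega=\pi/\int_0^\pi d\theta/p$ and $\varrho=\pi^{-2}\int_0^\pi p\,d\theta\int_0^\pi d\theta/p$. With $\zeta^2=4\omega^2/(p_0^2+4\omega^2)$, formula (3.9) gives

$$
\Omega=\frac{\pi\omega}{\zeta\mathbf K(\zeta)}(1+O(\varepsilon)),\qquad \varrho=\frac4{\pi^2}\mathbf E(\zeta)\mathbf K(\zeta)(1+O(\varepsilon)),
$$

uniformly in $p_0$. By (4.2), expression (4.7) is negative when $\Omega\le(1-C\varepsilon)\Omega_d$. Then $\mathcal D<0$ for small $\lambda>0$, and $\mathcal D$ has a zero in $(0,\lambda_0)$. ∎

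### 4.3. Occurrence of the three cases

System (2.1) is variational when $m\rho'\nu_1=n\rho\nu_2$. In that case $Sb$ is parallel to $\ell$, so $\eta\tau$ lies between $d_1$ and $d_2$, and $0<\eta<1$. The gap is thus a non-variational effect.

All three cases occur for the coefficients of Fig. 4.2(a) in [1], with the coupling scaled down. These are

$$
m:n=2:5,\quad\gamma=0,\quad\mu'=\mu+\tfrac12,\quad(\delta_1,\delta_2)=(5,\tfrac12),\quad(\rho,\rho')=(\tfrac12,\tfrac32),\quad\nu_1=-\nu_2 .
$$

At $k=0$ and for $\frac12<\mu<1$ we have $R_1^2=2\mu-1$, $R_2^2=2-2\mu$, $D=\Lambda$ and $b\parallel(R_2^2,R_1^2)$. Therefore

$$
\eta=\frac{12-14\mu}{33-55\mu}.
$$

So $\eta>1$ for $\frac{21}{41}<\mu<\frac35$, and $\eta<0$ for $\frac35<\mu<\frac67$. On the two remaining open intervals, $0<\eta<1$.

## 5. Localized Drifting Solutions

For $\eta>1$ the locked pattern is stable, but a sparse array of stationary walls in it is not. In this case a single wall can travel.

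**Theorem 5.1.** *Let $k^*\in\mathcal E$ be resonant, with $\eta>1$. There is $s_*>0$ such that, for small $\varepsilon$, (2.1) has a solution*

$$
A_j=e^{ik^*_jX}\,\hat A_j(X-VT),\qquad V=(s_*+o(1))\,\omega .
$$

*The profiles $\hat A_j$ have no zeros. At both ends the solution converges exponentially to a phase shift of the stable mixed mode, and $\theta$ increases by $2\pi$ across the wall.*

*Proof.* As before take $\ell\cdot D^{-1}b>0$. By Theorem 4.1 the stable mixed mode then has $\cos\theta=1$. Put

$$
V=\omega s,\qquad Y=\omega(X-VT),\qquad k=k^*+\omega(p\,\xi+q\,h),
$$

so that $p$ and $q$ are now rescaled. Appendix A shows that the traveling-wave equations have an invariant manifold with flow

$$
\theta'=p,\qquad \begin{pmatrix}p\\q\end{pmatrix}'=\begin{pmatrix}\sin\theta\\0\end{pmatrix}-sN\begin{pmatrix}p\\q\end{pmatrix}+O(\varepsilon).\tag{5.1}
$$

The remainder is $O(\varepsilon)$ in $C^1$ on bounded sets.

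For $\varepsilon=0$ and $s>0$, the equilibria $\theta=0,2\pi$ are saddles with one unstable direction. Appendix B finds $s_*$ for which the unstable manifold of the first lies in the stable manifold of the second. It also shows that the signed distance between these manifolds changes sign at $s_*$. This sign change persists for small $\varepsilon$, so the perturbed system has a connection at some $s=s_*+o(1)$. ∎

By reflection symmetry there is also a wall with velocity $-V$. These walls differ from the localized drift waves simulated in [1]. There a resonant domain moves through an off-resonant background. Here an off-resonant wall moves through a resonant one.

## 6. Conclusions

For small resonant coupling we have obtained the following results.

1. The stability of the periodic mixed modes against all side-bands is given by the explicit conditions (4.1).
2. Stable quasi-periodic solutions exist throughout the Eckhaus region, except possibly within $O(\varepsilon)$ of resonance. For $\eta>0$ they coexist with a stable periodic solution. This proves the coexistence expected in [1], at the level of spectral stability.
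3. The stable quasi-periodic family reaches the resonance when $0<\eta<1$. When $\eta<0$ or $\eta>1$ it does not: it is unstable up to $(1-C\varepsilon)\Omega_d$ and stable beyond $M\varepsilon$.
4. For $\eta>1$ the periodic state supports drifting walls.

We have not located the exact edge of the gap between $\Omega_d$ and $M\varepsilon$, nor treated the borderline values $\eta=0,1,\infty$. The theorems also exclude coupling of order one and the limits in which one amplitude vanishes. Nonlinear stability and the stability of the drifting walls remain open.

## Appendix A. Elimination of the Amplitudes

### A.1. Proof of Lemma 3.2 and of (5.1)

Steady solutions ($V=0$) and the traveling solutions of Section 5 satisfy (2.2) with $u_T=-Vu'$ and $\phi_T=-V(k-k^*)$. This is an autonomous system for $(\theta,k,u,u')$. Its phase equation is

$$
\Lambda k'+Gu'=\varepsilon^2b\sin\theta-V(k-k^*).\tag{A.1}
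$$

For $\varepsilon=V=0$, the manifold $u=U(k)$, $u'=0$ is invariant, with flow $\theta'=\ell\cdot k$, $k'=0$. Tangent vectors therefore grow at most linearly. Differentiating (3.1) gives $U'=-K^{-1}G$.

The currents $J_j=R_j^2\kappa_j$ are first integrals. Together with $\theta$ they are local coordinates on the manifold, since $dJ=\operatorname{diag}(R_j^2)\Lambda^{-1}D\,dk$. At fixed $J$, the transverse linearization is

$$
\Lambda v''=(K-G\Lambda^{-1}G)v .
$$

By Lemma 3.1 it has two positive and two negative exponents. The manifold is thus normally hyperbolic of every order.

Multiply the terms in $\varepsilon^2$ and $V$ by a cutoff in $J$, so that a neighborhood of the boundary of a compact piece is unperturbed. By Fenichel's theorem [17], this piece persists. It is as smooth as desired, jointly in the variables and the parameters $(\varepsilon^2,V)$, and it consists of all orbits that remain near the unperturbed piece. Finitely many pieces cover $\mathcal K$.

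For $V=0$, the last property shows that the manifold inherits the reversibility

$$
(X,\theta,k,u,u')\mapsto(-X,-\theta,k,u,-u').
$$

Hence $F$ is odd and $2\pi$-periodic in $\theta$, and has the form (3.7). Differentiating $u=U(k)+O(\varepsilon^2)$ along the flow gives

$$
u'=-K^{-1}GF+O(\varepsilon^2|p|+\varepsilon^4).
$$

Then (A.1) gives $DF=\varepsilon^2b\sin\theta+O(\varepsilon^2|p|+\varepsilon^4)$. The same bound holds for the $\theta$-derivative of the remainder, which is odd. Dividing by $\varepsilon^2\sin\theta$ proves Lemma 3.2.

Now let $V$ and $k-k^*$ be $O(\varepsilon)$. When the resonant terms are absent, the points $k=k^*$, $u=U(k^*)$ are equilibria for every $V$. Thus $u-U(k)$ and $k'$ are each of the form

$$
\varepsilon^2(\text{smooth})+V(\text{smooth})(k-k^*).
$$

It follows that $u'=-K^{-1}Gk'+O(\varepsilon^3)$, and so

$$
Dk'=\varepsilon^2b\sin\theta-V(k-k^*)+O(\varepsilon^3),
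$$

with $D$ and $b$ evaluated at $k^*$. Rescaling gives (5.1). The $C^1$ bound follows from smoothness in $(\theta,p,q,s,\varepsilon)$. ∎

### A.2. Proof of Lemma 4.3

We use the roughness of exponential dichotomies [18] in the following form. Suppose a constant matrix has no eigenvalue with real part $\pm\alpha$. After a small bounded $X$-dependent perturbation, the solutions of size $O(e^{\alpha|X|})$ form, at each $X$, a graph over the spectral subspace with $|\operatorname{Re}|<\alpha$. The graph depends analytically on the perturbation in the supremum norm, and it is periodic if the perturbation is.

Write the eigenvalue problem as a first-order system for $(\psi,\psi',v,v')$. It is an $O(\varepsilon+|\lambda|)$ perturbation of the constant system at $\bar k$ with $\varepsilon=\lambda=0$. That system has the four nonzero exponents found above. Its generalized kernel is $\{v=-K^{-1}G\psi',\ v'=0\}$.

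For small $\alpha>0$ we thus obtain a periodic graph $(v,v')=\mathcal H(X,\lambda)(\psi,\psi')$, which contains every bounded solution. Substituting it in the equation for $\psi$ gives a closed second-order system.

At $\lambda=0$, the variational equation of (3.7) has four independent solutions. By the substitution (4.4) it is equivalent to $(WZ\chi')'=0$, so these solutions grow at most linearly. They therefore span the graph. The reduced system at $\lambda=0$ is thus exactly the left side of (4.3).

Subtracting this system and dividing by $\lambda$ defines $\mathcal A$ and $\mathcal B$. By Cauchy's estimates on a smaller disc, they lie within $O(\varepsilon)$ of the corresponding matrices for the plane wave.

For the plane wave, differentiating the graph gives $v'=-K^{-1}G\psi''+O(\lambda)\psi'+O(\lambda^2)\psi$. Inserting this in $\lambda\psi=\Lambda\psi''+Gv'$ yields $\mathcal A_0(0)=D^{-1}$. ∎

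## Appendix B. The Connecting Orbit

We consider (5.1) with $\varepsilon=0$, $\eta>1$ and $s>0$. Put

$$
t_i=s/d_i,\qquad t=t_1+t_2,\qquad \beta=sN_{22}=\eta t>t .
$$

By (3.6), $N_{21}\ne0$ and $s^2N_{12}N_{21}=-(\beta-t_1)(\beta-t_2)$. In the variables

$$
x=\theta-2\pi,\qquad w=-\frac{q}{sN_{21}},\qquad P=p-(\beta-t_2)w,
$$

the system becomes

$$
x'=p=P+(\beta-t_2)w,\qquad P'=\sin x-t_1P,\qquad w'=P-t_2w .\tag{B.1}
$$

Consequently $p'=\sin x-t_2p+(\beta-t_1)P$. The cones

$$
\mathcal C_\pm=\{\pm x>0,\ \pm P>0,\ \pm p>0\}
$$

are therefore forward invariant as long as $|x|<\pi$.

The exponents at the origin solve $\sigma(\sigma+t_1)(\sigma+t_2)=\sigma+\beta$. Exactly one root is positive, and its eigenvector lies in $\mathcal C_+\cup\mathcal C_-$. The other two roots have negative sum and positive product, so they lie in the left half-plane.

We use two auxiliary functions,

$$
\mathcal F=\cos x+Pp-\tfrac12P^2,\qquad \mathcal V=x(w'+tw)-\tfrac12(\beta+t)w^2+\frac{t_1t_2}{2\beta}(x-w)^2 .
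$$

Using $x'=w'+\beta w$ and $\sin x=w''+tw'+t_1t_2w$ for the second, we find

$$
\mathcal F'=\beta P^2-tPp,\qquad \mathcal V'=x\sin x+w'^2+(\beta t-t_1t_2)w^2 .\tag{B.2}
$$

The variables $P$ and $w$ are bounded in forward time, and $\beta t>t_1t_2$. By LaSalle's principle, every orbit that stays in $|x|<\pi$ converges to an equilibrium.

Follow the branch of the unstable manifold of $x=-2\pi$ on which $x$ increases. Until $x$ reaches $-\pi$, the quantities $P$, $w$ and $p$ are positive. So either $x\uparrow-\pi$ as $Y\to\infty$, or the orbit crosses $x=-\pi$ transversally at some time $Y_0$.

Say that $s$ *overshoots* if, after $Y_0$, the orbit enters $\mathcal C_+$ before leaving the strip $|x|<\pi$. Say that $s$ *undershoots* if it enters $\mathcal C_-$ in the same sense, or if $Y_0$ does not exist. These two cases exclude each other.

**Step 1. In every other case the orbit converges to the origin.**

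Suppose not. Then $x(Y_1)=\pm\pi$ at a first time $Y_1\in(Y_0,\infty]$, understood as a limit if $Y_1=\infty$.

Consider $x(Y_1)=\pi$. Then $p(Y_1)\ge0$, and $p>0$ at times arbitrarily close to $Y_1$. On the final interval where $x>0$ we must have $P<0$. Otherwise $P$ would become positive and stay positive, and the orbit would enter $\mathcal C_+$.

Since $P(Y_0)>0$, there is a last zero $Y_2<Y_1$ of $P$, with $P<0$ on $(Y_2,Y_1)$. Wherever $x<0$ in this interval we have $p>0$, since otherwise the orbit enters $\mathcal C_-$. Thus $-Pp>0$ there. On each component where $x>0$,

$$
-\int Pp\,dY=[-Px]+\int(x\sin x-t_1xP)\,dY>0,
$$

because the boundary term is nonnegative.

By (B.2), $\mathcal F(Y_1)>\mathcal F(Y_2)\ge-1$. But $P\le0\le p$ at $Y_1$, which gives $\mathcal F(Y_1)\le-1$. This is a contradiction.

The case $x(Y_1)=-\pi$ follows by reversing all signs. Here too $Y_2$ exists: otherwise $P$, $w$ and $p$ would stay positive, and $x$ could not return to $-\pi$.

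**Step 2. Large $s$ undershoots, and both cases are open in $s$.**

Let $(P_0,w_0)$ be the values at $Y_0$. While $-\pi\le x\le0$ we have $P'\le-t_1P$. Integrating (B.1) gives

$$
x+\pi\le\beta\Big(\frac{P_0}{t_1t_2}+\frac{w_0}{t_2}\Big).\tag{B.3}
$$

If the right side is less than $\pi$, Step 1 shows that $s$ undershoots. Since $P_0\le1/t_1$ and $w_0\le1/(t_1t_2)$, the right side is $O(s^{-2})$ as $s\to\infty$.

Entering either open cone is an open condition on $s$. If $Y_0$ does not exist for some $s$, the orbit tends to $x=-\pi$, $P=w=0$. For nearby $s$, either $Y_0$ does not exist, or $(P_0,w_0)$ is small, because $\sin x$ stays small during the final monotone approach to $-\pi$. These values undershoot by (B.3).

**Step 3. Small $s$ overshoots.**

As long as $P>0$ and $\theta\le3\pi$, we have $p\ge P$ and $0\le w\le\int_{-\infty}^YP\le3\pi$. Also

$$
\mathcal F'=(\beta-t)P^2-t(\beta-t_2)Pw,\qquad \mathcal F(-\infty)=1 .
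$$

Therefore

$$
\mathcal F-1\ge(\eta-1)\,t\int_{-\infty}^YP^2\,dY-9\pi^2\eta t^2 .
$$

As $s\to0$, the orbit up to $\theta=\pi/2$ converges to the separatrix of $\theta''=\sin\theta$. From $\theta=\pi/2$ onward the integral is thus bounded below, independently of small $s$.

Since $t$ is proportional to $s$, we obtain $Pp\ge\mathcal F-1\ge cs$ for some $c>0$. So $P$ cannot vanish, and $p\ge\sqrt{cs}$. The orbit passes $x=0$ and enters $\mathcal C_+$.

**Step 4. A connection with a change of sign.**

By Steps 1–3, the values of $s$ that give a connection form a nonempty compact subset of $(0,\infty)$.

Near any such value, let $\mathcal S(s)$ be the signed distance of the orbit, at a fixed late time, from the local stable manifold of the origin. The function $\mathcal S$ is analytic. Its sign determines which branch of the unstable manifold the orbit follows, and hence which cone it enters. Its zeros are therefore exactly the nearby connecting values.

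If the connecting values accumulated, analytic continuation would make every $s>0$ a connecting value, contrary to Step 3. So they are finite in number. At one of them, $s_*$, overshooting gives way to undershooting, and $\mathcal S$ changes sign there. ∎
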